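\documentclass[12pt]{amsart}

\usepackage[twoside=false]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\height}{ht}

\numberwithin{equation}{section}

\begin{document}

\renewcommand{\proofname}{{\bf Proof}}

\title{On brackets of root vectors in Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

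\begin{abstract}
Let $\g(A)$ be a symmetrisable Kac--Moody algebra. A theorem of Marquis asserts that two linearly independent root vectors of $\g(A)$ never commute when their roots have negative inner product. We give a proof in a few lines, by computing the Hermitian square of their bracket. It treats real and imaginary roots alike, and yields a sharp lower bound for the bracket. We also include a one-page proof of the classical positivity statement on which it rests.
\end{abstract}

\maketitle

\section{Introduction}
The Kac--Moody algebra $\g(A)$ attached to a symmetrisable generalised Cartan matrix $A$ has, like a complex semisimple Lie algebra, a \emph{root space decomposition}
$$\g(A)=\hh\oplus\bigoplus_{\alpha\in\Delta}\g_{\alpha}$$
and an invariant bilinear form $(\cdot|\cdot)$, which induces an inner product between roots (see \cite{Kac}). A root $\alpha$ is \emph{real} if $(\alpha|\alpha)>0$, and \emph{imaginary} otherwise. Bracketing with a real root vector is governed by the finite-dimensional representations of $\sll_2(\CC)$. This tool is lost for imaginary roots, whose root spaces can moreover have arbitrarily large dimension. Nevertheless, T.~Marquis obtained the following uniform result (\cite[Theorem~A]{Mar}).

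\begin{thmintro}[Marquis]\label{thmintro:main}
Let $\alpha,\beta\in\Delta$ satisfy $(\alpha|\beta)<0$, and let $x\in\g_{\alpha}$ and $y\in\g_{\beta}$ be nonzero. If $[x,y]=0$, then $\alpha=\beta$ and $\CC x=\CC y$.
\end{thmintro}

This theorem underlies the description of solvable and nilpotent graded subalgebras in \cite{Mar}. It has since been applied to the growth of root multiplicities (\cite{CCMTZ}) and to closed sets of roots (\cite{Dou}).

The only earlier proof that we know of is the original one. It settles the case of a real root by $\sll_2(\CC)$-theory, and that of proportional imaginary roots by a freeness theorem of Kac. It then distinguishes three cases (\cite[Lemmas~4.1--4.3]{Mar}). If $\alpha-\beta$ is not a root, $x$ and $y$ are shown to generate a free Lie algebra. If $\alpha-\beta$ is real, a computation with Chevalley generators leads back to the first case. If $\alpha-\beta$ is imaginary, one takes a minimal counterexample and excludes four configurations along a root string.

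\medskip

The purpose of this note is to replace all of these cases by one computation. Let $x\mapsto x^*$ be the antilinear anti-involution of $\g(A)$ exchanging the Chevalley generators $e_i$ and $f_i$, and set
$$\la x,y\ra:=(x|y^*)\quad\textrm{and}\quad q(x):=\la x,x\ra.$$
The Hermitian form $\la\cdot,\cdot\ra$ may be indefinite on $\hh$, but it is positive definite on each root space, by a classical result of V.~Kac and D.~Peterson (\cite{KP}, \cite[Theorem~11.7a)]{Kac}). For $x\in\g_{\alpha}$ and $y\in\g_{\beta}$, a single use of the Jacobi identity gives
$$q([x,y])=q([x^*,y])-(\alpha|\beta)\,q(x)q(y).$$
If $\alpha\neq\beta$, the first term on the right is nonnegative, and Theorem~\ref{thmintro:main} follows at once. If $\alpha=\beta$, one first makes $y$ orthogonal to $x$, and that term vanishes. The outcome is a quantitative form of Theorem~\ref{thmintro:main}.

\begin{thmintro}\label{thmintro:bound}
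For all $\alpha,\beta\in\Delta$ and all $x\in\g_{\alpha}$ and $y\in\g_{\beta}$,
$$q([x,y])\geq -(\alpha|\beta)\big(q(x)q(y)-|\la x,y\ra|^2\big).$$
Equality holds whenever $\beta-\alpha\notin\Delta$, and in particular when $\alpha=\beta$.
\end{thmintro}

Note that the Kac--Peterson theorem is not an additional input: the original proof also invokes it, though only to normalise root vectors (\cite[Lemma~3.9]{Mar}). A reader who knows it needs only \S\ref{subsection:hermitian} and Section~\ref{section:main}. For completeness, we prove it in Section~\ref{section:positivity} from the basic facts listed in Section~\ref{section:preliminaries}. No result of \cite{Mar} is used, and neither is any structure theory of imaginary roots or of free Lie algebras.

Finally, let us indicate where the ingredients come from. Evaluating a commutator $[X^*,X]$ on a vector, in order to compare the lengths of its images under $X$ and $X^*$, is a standard device for unitary representations. Unitarity of the adjoint action of $\mathfrak{so}(2,1)$-subalgebras of hyperbolic Kac--Moody algebras was exploited by Nicolai and Olive (\cite{NO}) for the principal subalgebra, and by Feingold, Kleinschmidt and Nicolai (\cite{FKN}) for the subalgebras attached to imaginary root vectors of negative norm. The latter work is the closest in spirit to our argument. The expansion of $[x^*,[x,y]]$ already occurs in \cite[proofs of Lemmas~4.2 and 4.3]{Mar}; the simplification comes from pairing it with $y$ and reading off a sign. Section~\ref{section:positivity} follows the strategy of Kac and Peterson as presented in \cite[\S\S 11.6--11.7]{Kac}, with the eigenvalue computation arranged as a direct induction, and we claim no novelty for it.

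\subsection*{Conventions}
Lie algebras are complex, and Hermitian forms are linear in the first variable. We use the sign convention $[e_i,f_i]=\alpha_i^{\vee}$ of \cite{Kac}; that of \cite{Mar} is recovered by changing $f_i$ into $-f_i$. Numbered statements of \cite{Mar} refer to its arXiv version.

\section{Preliminaries}\label{section:preliminaries}
This section sets up the notation and lists the facts that we take for granted. They can be found in \cite[Chapters~1--3]{Kac}.

\subsection{Kac--Moody algebras}\label{subsection:KMA}
Let $A=(a_{ij})_{i,j\in I}$ be a symmetrisable generalised Cartan matrix. Let $\g(A)$ be its {\bf Kac--Moody algebra}, with Cartan subalgebra $\hh$, Chevalley generators $e_i,f_i$ and simple roots $\alpha_i$ ($i\in I$). (The definition of \cite[\S 1.3]{Kac} agrees with the Serre presentation used in \cite{Mar}, by \cite[Theorem~9.11]{Kac}.)

The set of roots is $\Delta=\Delta^+\sqcup-\Delta^+$, where each $\alpha\in\Delta^+$ has the form $\sum_{i}n_i\alpha_i$ with integers $n_i\geq 0$. The {\bf height} of $\sum_in_i\alpha_i$ is $\height(\sum_in_i\alpha_i):=\sum_in_i$. We set $\g_0:=\hh$, and $\g_{\gamma}:=\{0\}$ if $\gamma\notin\Delta\cup\{0\}$. Root spaces are finite-dimensional, $\g_{\alpha_i}=\CC e_i$, and the $e_i$ generate $\nn^+:=\bigoplus_{\alpha\in\Delta^+}\g_{\alpha}$. Thus
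\begin{equation}\label{eqn:generation}
\g_{\alpha}=\sum_{i\in I}[e_i,\g_{\alpha-\alpha_i}]\quad\textrm{for $\alpha\in\Delta^+$ with $\height(\alpha)\geq 2$.}
\end{equation}

\subsection{Invariant bilinear form}
Let $(\cdot|\cdot)$ be a standard {\bf invariant form} on $\g(A)$ (\cite[Theorem~2.2 and \S 2.3]{Kac}). It is symmetric and nondegenerate, it satisfies $([x,y]|z)=(x|[y,z])$, and $(\g_{\alpha}|\g_{\beta})=0$ unless $\alpha+\beta=0$. It induces an isomorphism $\hh^*\to\hh$, $\alpha\mapsto\alpha^{\sharp}$, and a form on $\hh^*$ that is real on roots, with $(\alpha_i|\alpha_i)>0$ and $(e_i|f_i)=2/(\alpha_i|\alpha_i)$. For $\alpha,\beta\in\Delta$, we have
\begin{equation}\label{eqn:form}
[\alpha^{\sharp},y]=(\alpha|\beta)y\quad\textrm{and}\quad [x,z]=(x|z)\alpha^{\sharp}\qquad(x\in\g_{\alpha},\ y\in\g_{\beta},\ z\in\g_{-\alpha}).
\end{equation}
The {\bf simple reflection} $s_i\colon\alpha\mapsto\alpha-\frac{2(\alpha|\alpha_i)}{(\alpha_i|\alpha_i)}\alpha_i$ preserves the form on $\hh^*$ and permutes $\Delta^+\setminus\{\alpha_i\}$ (\cite[\S\S 3.7 and 3.9]{Kac}).

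\subsection{Hermitian form}\label{subsection:hermitian}
Let $\omega_0$ be the {\bf compact involution} of $\g(A)$ (\cite[\S 2.7]{Kac}), and write $x^*:=-\omega_0(x)$. The map $x\mapsto x^*$ is antilinear and involutive, sends $e_i$ to $f_i$ and $\g_{\alpha}$ onto $\g_{-\alpha}$, and satisfies $[x,y]^*=[y^*,x^*]$. The form
$$\la x,y\ra:=(x|y^*)$$
is Hermitian (\emph{loc.~cit.}), and we set $q(x):=\la x,x\ra$. Distinct root spaces are orthogonal for $\la\cdot,\cdot\ra$, and its restriction to each of them is nondegenerate. Invariance of $(\cdot|\cdot)$ gives
\begin{equation}\label{eqn:adjoint}
\la [z,x],y\ra=\la x,[z^*,y]\ra\quad\textrm{for all $x,y,z\in\g(A)$.}
\end{equation}
Moreover, if $\alpha,\beta\in\Delta$ have the same height, then
\begin{equation}\label{eqn:cartan}
[x,y^*]=\la x,y\ra\alpha^{\sharp}\quad\textrm{for all $x\in\g_{\alpha}$ and $y\in\g_{\beta}$.}
\end{equation}
Indeed, for $\alpha=\beta$ this is (\ref{eqn:form}). For $\alpha\neq\beta$ both sides vanish, since no root has height $0$.

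\section{Positivity on root spaces}\label{section:positivity}
In this section we prove the Kac--Peterson theorem, in the notation of Section~\ref{section:preliminaries}. For $\alpha=\sum_{i}n_i\alpha_i$, set
$$c(\alpha):=\sum_{i\in I}n_i(\alpha_i|\alpha_i)-(\alpha|\alpha),$$
so that $c(\alpha_i)=0$ and $c(\gamma+\alpha_i)=c(\gamma)-2(\gamma|\alpha_i)$.

\begin{lemma}\label{lemma:c}
If $\alpha\in\Delta^+$ is not simple, then $c(\alpha)>0$.
\end{lemma}
\begin{proof}
This is clear if $(\alpha|\alpha)\leq 0$. Otherwise, $(\alpha|\alpha_i)>0$ for some $i\in I$, and $s_i\alpha=\alpha-r\alpha_i$ with $r>0$ is a positive root of the same norm and smaller height. By induction on the height, $c(s_i\alpha)\geq 0$. Hence $c(\alpha)=c(s_i\alpha)+r(\alpha_i|\alpha_i)>0$.
\end{proof}

\begin{lemma}\label{lemma:T}
Let $m\geq 1$, and assume that $q$ is positive definite on $\g_{\beta}$ for every $\beta\in\Delta^+$ of height at most $m$. For $1\leq n\leq m$, let $B_n$ be a union of orthonormal bases of the root spaces of height $n$. For $0\leq k\leq m$, set
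$$T_k:=\sum_{n=1}^{k}\sum_{b\in B_n}(\ad b)(\ad b^*).$$
Then $T_kx=c(\alpha)x$ for all $\alpha\in\Delta^+$ of height $k+1$ and all $x\in\g_{\alpha}$.
\end{lemma}
\begin{proof}
We use induction on $k$; for $k=0$, both sides vanish. Let $k\geq 1$. By (\ref{eqn:generation}), we may assume that $x=[e,y]$, where $e=e_i$ and $y\in\g_{\gamma}$ for a positive root $\gamma=\alpha-\alpha_i$. Since $\ad e$ is a derivation,
$$[e,T_ky]=T_kx+\sum_{n=1}^k(P_n+R_n),$$
where
$$P_n:=\sum_{b\in B_n}[[e,b],[b^*,y]]\quad\textrm{and}\quad R_n:=\sum_{b\in B_n}[b,[[e,b^*],y]].$$

This sum telescopes. Indeed, let $1\leq n<k$, and write $[e,b]=\sum_{d\in B_{n+1}}\lambda_{bd}\,d$ for $b\in B_n$. Then $[e^*,d]=\sum_{b\in B_n}\overline{\lambda_{bd}}\,b$ by (\ref{eqn:adjoint}), that is, $[d^*,e]=\sum_{b\in B_n}\lambda_{bd}\,b^*$. Therefore
$$P_n=\sum_{b,d}\lambda_{bd}[d,[b^*,y]]=\sum_{d\in B_{n+1}}[d,[[d^*,e],y]]=-R_{n+1}.$$

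Thus $T_kx=[e,T_ky]-R_1-P_k$. By (\ref{eqn:cartan}), we have $[e,b^*]=\la e,b\ra\alpha_i^{\sharp}$ for $b\in B_1$, and $[b^*,y]=-\la y,b\ra\gamma^{\sharp}$ for $b\in B_k$. Together with the induction hypothesis, this gives
\begin{align*}
R_1&=[e,[\alpha_i^{\sharp},y]]=(\gamma|\alpha_i)x,\\
P_k&=[\gamma^{\sharp},[e,y]]=(\gamma|\gamma+\alpha_i)x,\\
T_ky&=T_{k-1}y+[\gamma^{\sharp},y]=\big(c(\gamma)+(\gamma|\gamma)\big)y.
\end{align*}
Hence $T_kx=\big(c(\gamma)-2(\gamma|\alpha_i)\big)x=c(\alpha)x$.
\end{proof}

\begin{prop}[Kac--Peterson]\label{prop:positivity}
For every $\alpha\in\Delta$, the form $q$ is positive definite on $\g_{\alpha}$.
\end{prop}
\begin{proof}
As $q(x^*)=q(x)$, we may assume that $\alpha\in\Delta^+$, and argue by induction on its height. For simple roots, $q(e_i)=(e_i|f_i)>0$. If $\height(\alpha)=m+1\geq 2$ and $x\in\g_{\alpha}$, then Lemma~\ref{lemma:T} and (\ref{eqn:adjoint}) yield
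$$c(\alpha)q(x)=\la T_mx,x\ra=\sum_{n=1}^m\sum_{b\in B_n}q([b^*,x])\geq 0,$$
because each $[b^*,x]$ is zero or lies in a root space of height between $1$ and $m$. By Lemma~\ref{lemma:c}, the Hermitian form is then positive semidefinite on $\g_{\alpha}$. Being nondegenerate, it is positive definite.
\end{proof}

\section{Brackets of root vectors}\label{section:main}
We now establish Theorems~\ref{thmintro:main} and \ref{thmintro:bound}, still in the notation of Section~\ref{section:preliminaries}.

\begin{lemma}\label{lemma:identity}
Let $\alpha,\beta\in\Delta$, and let $x\in\g_{\alpha}$ and $y\in\g_{\beta}$. Then
$$q([x,y])=q([x^*,y])-(\alpha|\beta)\,q(x)q(y).$$
\end{lemma}
\begin{proof}
Since $[x,x^*]=q(x)\alpha^{\sharp}$ by (\ref{eqn:cartan}), the Jacobi identity reads
$$[x^*,[x,y]]=[x,[x^*,y]]-(\alpha|\beta)\,q(x)y.$$
Apply $\la\cdot,y\ra$ to both sides and use (\ref{eqn:adjoint}).
\end{proof}

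\begin{proof}[{\bf Proof of Theorems~\ref{thmintro:main} and \ref{thmintro:bound}}]
Let $x\in\g_{\alpha}$ and $y\in\g_{\beta}$. We may assume that $x\neq 0$, so that $q(x)>0$ by Proposition~\ref{prop:positivity}. Set
$$z:=y-\frac{\la y,x\ra}{q(x)}\,x.$$
Then $z=y$ if $\alpha\neq\beta$. In all cases, $z\in\g_{\beta}$, $\la z,x\ra=0$ and $[x,z]=[x,y]$.

The element $[x^*,z]\in\g_{\beta-\alpha}$ vanishes unless $\beta-\alpha$ is a root; for $\alpha=\beta$, this follows from (\ref{eqn:cartan}). Hence $q([x^*,z])\geq 0$ by Proposition~\ref{prop:positivity}, and Lemma~\ref{lemma:identity} gives
\begin{equation}\label{eqn:final}
q([x,y])\geq -(\alpha|\beta)\,q(x)q(z),
\end{equation}
with equality if $\beta-\alpha\notin\Delta$. As $q(x)q(z)=q(x)q(y)-|\la x,y\ra|^2$, this is Theorem~\ref{thmintro:bound}.

If $(\alpha|\beta)<0$ and $[x,y]=0$, then (\ref{eqn:final}) forces $q(z)\leq 0$, so that $z=0$ by Proposition~\ref{prop:positivity}. Thus $y\in\CC x$. For $y\neq 0$, this means that $\alpha=\beta$ and $\CC x=\CC y$, which is Theorem~\ref{thmintro:main}.
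\end{proof}

\begin{remark}
The case $\beta=-\alpha$, where $[x,y]\in\hh$, needs no separate treatment: positivity was applied to $x$, $z$ and $[x^*,z]$, and never to $[x,y]$.
\end{remark}

\end{document}
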